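\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vare}{\varepsilon}
\def\LL{,\ldots,}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Pure pairs and trees in bipartite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott, Seymour and Spirkl showed that if a bipartite graph has no induced copy of a fixed forest, and its edge density is bounded away from one, then some stable set contains a constant fraction of each side. We give a short proof of this theorem. The main step uses a random $\vare$-net to join two induced trees by exactly one edge. Apart from elementary probability, the only result used without proof is the Sauer--Shelah lemma.
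\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple, $|G|$ is the number of vertices of $G$, and $G[X]$ is the subgraph induced on $X$. A graph is {\em $H$-free} if it has no induced subgraph isomorphic to $H$. Disjoint vertex sets are {\em anticomplete} if no edge joins them, and {\em complete} if all possible edges do; in either case they form a {\em pure pair}.

Erd\H{o}s and Hajnal~\cite{EH} conjectured that, for each $H$, the $H$-free graphs have cliques or stable sets of polynomial size. In a hereditary class, pure pairs of linear size are enough to give this conclusion~\cite{APPRS}. Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} found such pairs whenever a forest and its complement are both excluded:

\begin{thm}\label{graphs}
If $H$ is a forest, then for some $\vare>0$, every graph $G$ with $|G|\ge 2$ such that $G$ and its complement are $H$-free has a pure pair of sets each of size at least $\vare|G|$.
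\end{thm}

Our subject is the bipartite counterpart of \ref{graphs}, and we use the terminology of~\cite{pure4}. A {\em bigraph} is a graph $G$ together with an ordered partition of its vertices into stable sets $V_1(G),V_2(G)$, its {\em sides}. Isomorphisms of bigraphs must preserve each side. A bigraph {\em contains} $H$ if one of its induced sub-bigraphs is isomorphic to $H$, and otherwise it is {\em $H$-free}. The {\em bicomplement} is obtained by exchanging edges and non-edges between the sides.

Alecu, Atminas, Lozin and Zamaraev~\cite{AALZ} conjectured the next statement. Special cases appear in~\cite{ATW,KPT}, and Scott, Seymour and Spirkl~\cite{pure4} proved it in general.

\begin{thm}\label{symm}
Let $H$ be a forest bigraph. Then for some $\vare>0$, whenever a bigraph $G$ and its bicomplement are both $H$-free, $G$ has a pure pair $(Z_1,Z_2)$ with $Z_i\subseteq V_i(G)$ and $|Z_i|\ge\vare|V_i(G)|$ for $i=1,2$.
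\end{thm}

They derived it from a theorem about sparse bigraphs. For $\vare>0$, a bigraph $G$ is {\em $\vare$-coherent} if
\begin{itemize}
\item for $i=1,2$, each vertex outside $V_i(G)$ has fewer than $\vare|V_i(G)|$ neighbours; and
\item there is an edge between $Z_1$ and $Z_2$ whenever $Z_i\subseteq V_i(G)$ and $|Z_i|\ge \vare|V_i(G)|$ for $i=1,2$.
\end{itemize}
The main theorem of~\cite{pure4} is:

\begin{thm}\label{main}
If $H$ is a forest bigraph, then for some $\vare>0$, no $\vare$-coherent bigraph is $H$-free.
\end{thm}

The same paper strengthens this by relaxing the bound on degrees:

\begin{thm}\label{dense}
Let $H$ be a forest bigraph and let $0<\tau\le 1$. Then for some $\vare>0$, every $H$-free bigraph $G$ with at most $(1-\tau)|V_1(G)||V_2(G)|$ edges has anticomplete sets $Z_1,Z_2$ with $Z_i\subseteq V_i(G)$ and $|Z_i|\ge\vare|V_i(G)|$ for $i=1,2$.
\end{thm}

Li~\cite{Li} recently obtained good bounds in \ref{symm} when $H$ is a matching, but for general forests we know of no proof other than that of~\cite{pure4}. Here we give a much shorter proof of \ref{symm}, \ref{main} and \ref{dense}.

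The argument starts as in~\cite{pure1,pure4}. We take a bounded number of large disjoint ``blocks'' of vertices, and consider induced trees with at most one vertex in each block. After shrinking the blocks, any small tree that appears in a given position still appears there when the blocks are replaced by large subsets; this is the ``support-invariance'' of those papers. We also borrow their device of listing many rooted trees, attaching each vertex to the first tree in which it has a neighbour, and stopping before any block is used up. A similar stopping rule was used earlier in~\cite{cats}.

The new step is \ref{join}. It implies that the pairs of blocks can be ordered so that two trees, on disjoint sets of blocks, can be joined by a single edge along the first pair between them. The obstacle to making such a join is that the neighbours of a root might nearly all be adjacent to other vertices of its tree. We overcome this with a random net, which is available because $H$-free bigraphs have bounded VC-dimension. The pigeonhole principle then shows that every tree can be assembled by these joins, whatever the order is.

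This replaces the concavity, the hypergraph Ramsey argument, the anchored minors and the ladders of~\cite{pure4}, and sides of unequal size need no separate treatment. The method does not reprove \ref{graphs}, since excluding a forest from a general graph need not bound its VC-dimension.

\section{Nets and the reduction to sparse bigraphs}

This section collects some standard facts about set systems, and uses them to derive \ref{symm} and \ref{dense} from \ref{main}. Let $\mathcal F$ be a family of subsets of a finite set $U$. Its {\em traces} on $X\subseteq U$ are the sets $F\cap X$ with $F\in\mathcal F$, and $X$ is {\em shattered} if all its subsets are traces. Say $\mathcal F$ has {\em growth at most $d$} if it has at most $(|X|+1)^d$ traces on every $X\subseteq U$. We need a weak form of the Sauer--Shelah lemma~\cite{Sauer,Shelah}:

\begin{thm}\label{sauer}
If $\mathcal F$ shatters no set of size $k$, then $\mathcal F$ has growth at most $k$.
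\end{thm}

Write $N_G(v)$ for the set of neighbours of $v$ in $G$.

\begin{thm}\label{growth}
If $G$ is an $H$-free bigraph, then $\{N_G(v):v\in V(G)\}$ has growth at most $|H|$.
\end{thm}
\Proof
Otherwise, by \ref{sauer}, some set $X=\{x_u:u\in V(H)\}$ of size $|H|$ is shattered. Since $X$ lies in a neighbourhood, it lies in one side, and by symmetry we may take $X\subseteq V_2(G)$. For each $u\in V_1(H)$, choose a vertex $y_u$ whose neighbours in $X$ are exactly $x_u$ and the vertices $x_v$ with $v\in N_H(u)$. The vertices $y_u$ are distinct and lie in $V_1(G)$. Together with the vertices $x_v\;(v\in V_2(H))$ they induce a bigraph isomorphic to $H$, a contradiction. This proves \ref{growth}.~\bbox

Next is the $\vare$-net theorem of Haussler and Welzl~\cite{HW}, with a proof included for completeness.

\begin{thm}\label{net}
Let $\mathcal F$ have growth at most $d$, let $\nu$ be a probability distribution on $U$, let $\eta>0$, and let $m$ be a positive integer with $(1+\eta)^m\ge 4(m+1)^d$. Sample $w_1\LL w_m$ independently from $\nu$. With probability at least $3/4$, every $F\in\mathcal F$ with $\nu(F)\ge\eta$ contains one of $w_1\LL w_m$.
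\end{thm}
\Proof
Let $p$ be the probability of failure. Fix $J\subseteq\{1\LL m\}$, and reveal the points $w_i$ with $i\notin J$. With probability at least $p$, some $F\in\mathcal F$ with $\nu(F)\ge \eta$ contains none of them. In that case fix such an $F$; the remaining points all fall in $F$ with probability at least $\eta^{|J|}$. So with probability at least $p\eta^{|J|}$, the set $J$ has the form $\{i:w_i\in F\}$ with $F\in\mathcal F$. There are never more than $(m+1)^d$ sets of this form, and summing over $J$ gives $p(1+\eta)^m\le (m+1)^d$. This proves \ref{net}.~\bbox

For all $d$ and $\eta$, every sufficiently large $m$ satisfies the inequality in \ref{net}. To find a sparse sub-bigraph we group vertices by their neighbours in a net, a familiar technique for graphs of bounded VC-dimension (compare~\cite{LS}).

\bigskip
\noindent{\bf Proof of \ref{dense} and \ref{symm}, assuming \ref{main}.}\ \
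Choose $0<\gamma\le 1$ such that no $\gamma$-coherent bigraph is $H$-free. Let $\eta=\gamma^2\tau/4$, take $m$ as in \ref{net} with $d=2|H|$, and put $\vare=2^{-m-1}\gamma\tau$. Let $G$ be as in \ref{dense}, and write $V_i=V_i(G)$. If a side is empty we can take $Z_i=V_i$, so assume that neither is.

By \ref{growth}, the family of sets $N_G(u)\setminus N_G(v)$ with $u,v\in V_1$ has growth at most $2|H|$. By \ref{net}, some $W\subseteq V_2$ with $|W|\le m$ meets every such set of size at least $\eta|V_2|$. At least $\tau|V_1|/2$ vertices of $V_1$ have at least $\tau|V_2|/2$ non-neighbours in $V_2$. Among them is a set $X$ of at least $2^{-m-1}\tau|V_1|$ vertices, all with the same neighbours in $W$.

Fix $v\in X$ and let $Y'=V_2\setminus N_G(v)$. For each $u\in X$, the set $N_G(u)\setminus N_G(v)$ misses $W$, and so $u$ has fewer than $\eta|V_2|\le\gamma^2|Y'|/2$ neighbours in $Y'$. Let $Y$ be the set of vertices of $Y'$ with fewer than $\gamma|X|$ neighbours in $X$. Counting edges gives $|Y|\ge|Y'|/2\ge\tau|V_2|/4$; in particular each vertex of $X$ has fewer than $\gamma|Y|$ neighbours in $Y$. But $G[X\cup Y]$ is not $\gamma$-coherent. Hence there are anticomplete sets $Z_1\subseteq X$ and $Z_2\subseteq Y$ with $|Z_1|\ge\gamma|X|\ge\vare|V_1|$ and $|Z_2|\ge\gamma|Y|\ge\vare|V_2|$. This proves \ref{dense}.

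For \ref{symm}, apply \ref{dense} with $\tau=1/2$ to the sparser of $G$ and its bicomplement.~\bbox

\section{Parades and joins}

Fix an integer $k\ge2$, and a complete bigraph $K$ with $n$ vertices and both sides nonempty. A {\em shape} is a subgraph of $K$, not necessarily induced, that is a tree with at most $k$ vertices. Let $s$ be the number of shapes and let $M=ks$. Choose an integer $m\ge 8$ with $(1+1/(2M))^m\ge4(m+1)^{k+n}$, and put
$$\kappa=\frac{e^{-2mn}}{8Mn^2}.$$
These constants depend only on $k$ and $K$, and they satisfy $4mn\kappa\le1/4$ and $Mn\kappa\le 1/4$.

A {\em parade} in a bigraph $G$ is a family $(B_i:i\in V(K))$ of disjoint nonempty sets, its {\em blocks}, with $B_i\subseteq V_h(G)$ whenever $i\in V_h(K)$. The blocks may have different sizes. A {\em copy} of a shape $P$ is a set $\{x_i:i\in V(P)\}$, with $x_i\in B_i$, such that $x_ix_j\in E(G)$ if and only if $ij\in E(P)$. We say $P$ {\em occurs} if it has a copy. The parade is {\em robust} if
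\begin{itemize}
\item $G[B_i\cup B_j]$ is $\kappa$-coherent for every edge $ij$ of $K$; and
\item whenever a shape $P$ occurs, and $X_i\subseteq B_i$ with $|X_i|\ge\kappa|B_i|$ for each $i\in V(P)$, the union of the sets $X_i$ includes a copy of $P$.
\end{itemize}

\begin{thm}\label{join}
Let $G$ be an $H$-free bigraph, where $|H|=k$, and let $(B_i:i\in V(K))$ be a robust parade in $G$. Then every nonempty set $E\subseteq E(K)$ has a member $ab$ with the following property. Suppose that $P$ is a shape with $ab\in E(P)$, that both components of $P\setminus ab$ occur, and that every edge of $K$ between these two components is in $E$. Then $P$ occurs.
\end{thm}
\Proof
Let $U$ be the union of the blocks, and for $X\subseteq U$ define
$$\mu(X)=\sum_{i\in V(K)}\frac{|X\cap B_i|}{|B_i|}.$$
For $v\in B_i$, let $N(v)$ be the set of neighbours of $v$ that lie in blocks $B_j$ with $ij\in E$; and for $S\subseteq U$ let $N(S)=\bigcup_{v\in S}N(v)$. Thus $N(v)$ is the intersection of $N_G(v)$ with one of $n$ fixed sets. By \ref{growth}, the family $\{N(v):v\in U\}$ has at most $n(|X|+1)^k$ traces on each set $X$, and so has growth at most $k+n$.

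In (1) and (2) below, $R$ is any subset of $U$ with $\mu(U\setminus R)\le 1/2$, and we write $N_R(v)=N(v)\cap R$ and $f(v)=\mu(N_R(v))$.

\claim{1}{There exist $a\in V(K)$, and sets $X_i\subseteq B_i$ with $\mu(X_i)\ge s\kappa$ for all $i\in V(K)$, such that for all $x\in X_a$ and all $v\in\bigcup_{i\ne a}X_i$,
$$f(x)>0,\qquad f(v)\le f(x),\qquad \mu(N_R(x)\cap N(v))<\frac{f(x)}{2M}.$$}
Take a median of $f$ on each block. Let $q$ be the largest of these medians, and let it come from $B_a$. Define
$$Y_a=\{v\in B_a:f(v)\ge q\},\qquad Y_i=\{v\in B_i:f(v)\le q\}\quad(i\ne a).$$
Then $|Y_i|\ge|B_i|/2$ for all $i$. Choose $ij\in E$ with $i\neq a$. Since $|R\cap B_j|\ge |B_j|/2$, coherence gives an edge between $Y_i$ and $R\cap B_j$, and so $q>0$.

Let $W$ be a random multiset in which the vertices $w\in R$ have independent Poisson multiplicities, with means $(2m/q)\mu(\{w\})$. The restrictions of $W$ to disjoint sets are independent. For $Z\subseteq R$, the number of points of $W$ in $Z$ is Poisson with mean $(2m/q)\mu(Z)$; and given this number, those points are distributed as independent samples from $Z$ with probabilities proportional to $\mu$.

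Say that a multiset {\em guards} $x\in Y_a$ if it meets $N_R(x)\cap N(v)$ for every $v\in U$ with $\mu(N_R(x)\cap N(v))\ge f(x)/(2M)$. For $x\in Y_a$, the number of points of $W$ in $N_R(x)$ is Poisson with mean at least $2m$, so by Chebyshev's inequality it is less than $m$ with probability at most $2/m\le 1/4$. Hence by \ref{net}, $W$ guards $x$ with probability at least $(3/4)^2>1/2$. Define
$$X_a=\{x\in Y_a:W\mbox{ guards }x\},\qquad X_i=\{v\in Y_i:N(v)\cap W=\emptyset\}\quad(i\ne a).$$
These sets satisfy the three displayed inequalities of (1), for every $W$. It remains to make them all large at once.

Choose $y_i\in Y_i$ uniformly for each $i\in V(K)$, independently of each other and of $W$. Let $Z=\bigcup_{i\ne a}N_R(y_i)$; thus $\mu(Z)\le nq$. Each vertex of $U$ has fewer than $\kappa|B_a|$ neighbours in $B_a$, and so lies in $N(y_a)$ with probability at most $2\kappa$. Since $y_a$ is independent of $(W,Z)$, the expected number of points of $W$ in $Z\cap N(y_a)$ is at most
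$$(2m/q)\cdot nq\cdot2\kappa=4mn\kappa\le1/4.$$
If there is no such point and $W$ guards $y_a$, then $W\setminus Z$ guards $y_a$. So $W\setminus Z$ guards $y_a$ with probability at least $1/2-1/4=1/4$.

Given all the vertices $y_i$, the event $W\cap Z=\emptyset$ is independent of $W\setminus Z$, and has probability at least $e^{-2mn}$. When this event holds and $W\setminus Z$ guards $y_a$, we have $y_i\in X_i$ for every $i$. Therefore
$$\mathbb E\Bigg[\prod_{i\in V(K)}\frac{|X_i|}{|Y_i|}\Bigg]=\mathbb P\,[\,y_i\in X_i\mbox{ for all }i\,]\ge\frac{e^{-2mn}}4.$$
Fix $W$ for which the product is at least $e^{-2mn}/4$. No factor exceeds one, so $\mu(X_i)\ge e^{-2mn}/8\ge s\kappa$ for every $i$. This proves (1).

\claim{2}{There exist $a\in V(K)$, a set $S\subseteq U$ with $|S|\le M$, and a vertex $x$ with $S\cap B_a=\{x\}$, such that
\begin{itemize}
\item every shape that occurs and has $a$ as a vertex has a copy in $S$; and
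\item the set $D=N_R(x)\setminus N(S\setminus\{x\})$ is nonempty, and $\mu(N(S)\cap R)\le 2M\mu(D)$.
\end{itemize}}
Take $a$ and the sets $X_i$ from (1). Let $P$ be a shape that occurs, with $a\in V(P)$ (the one-vertex shape $a$ is an example). By robustness, fewer than $\kappa|B_a|$ vertices of $X_a$ belong to no copy of $P$ in $\bigcup_i X_i$. There are at most $s$ choices of $P$, and $|X_a|\ge s\kappa|B_a|$, so some $x\in X_a$ belongs to such a copy for every $P$. Choose one copy containing $x$ for each $P$, and let $S$ be their union. Then $|S|\le ks=M$ and $S\cap B_a=\{x\}$. By (1), $\mu(N(S)\cap R)\le Mf(x)$ and $\mu(D)\ge f(x)/2>0$. This proves (2).

\bigskip
Now we apply (2) repeatedly, starting with $R_1=U$. As long as $\mu(U\setminus R_t)<1/4$, apply (2) with $R=R_t$ to obtain $a_t,S_t,x_t,D_t$, and set $R_{t+1}=R_t\setminus N(S_t)$. Since $\emptyset\ne D_t\subseteq R_t\setminus R_{t+1}$, the sets $D_t$ are pairwise disjoint and the process stops; let $R^*$ be the final set. By coherence, $\mu(N(S_t))\le Mn\kappa\le1/4$ for each $t$, and so
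$$1/4\le\mu(U\setminus R^*)\le1/2.$$
Summing the inequality in (2) gives $\sum_t\mu(D_t)\ge1/(8M)$. Hence there exist $a,b\in V(K)$ such that the set
$$D^*=B_b\cap\bigcup_{t:\,a_t=a}D_t$$
satisfies $\mu(D^*)\ge1/(8Mn^2)\ge\kappa$. As $\emptyset\ne D^*\subseteq B_b\cap N(B_a)$, we have $ab\in E$.

We claim that $ab$ has the required property. Let $P$ be as in the statement, and let $P_a,P_b$ be the components of $P\setminus ab$ containing $a,b$ respectively. By robustness, $P_b$ has a copy $C_b$ with its vertex in $B_b$, say $y$, in $D^*$, and with all its other vertices in $R^*$. Choose $t$ with $a_t=a$ and $y\in D_t$. By (2), $P_a$ has a copy $C_a\subseteq S_t$, and its vertex in $B_a$ is $x_t$.

Every edge of $K$ between $P_a$ and $P_b$ is in $E$, so $u\in C_a$ and $v\in C_b$ are adjacent in $G$ if and only if $v\in N(u)$. Now $R^*$ is disjoint from $N(S_t)$, and $y\in N(x_t)\setminus N(S_t\setminus\{x_t\})$. Thus $x_ty$ is the unique edge between $C_a$ and $C_b$, and $C_a\cup C_b$ is a copy of $P$. This proves \ref{join}.~\bbox

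\section{Assembling a tree}

To use \ref{join} we need a robust parade, and this comes from the shrinking argument of~\cite{pure1,pure4}.

\begin{thm}\label{shrink}
Let $k,K,n,s,\kappa$ be as in Section 3, and let $\vare=\kappa^{s+1}/(2n)$. Then every $\vare$-coherent bigraph $G$ has a robust parade.
\end{thm}
\Proof
By coherence $G$ has an edge, and then the degree bounds give $|V_h(G)|>1/\vare\ge n$ for $h=1,2$. So there is a parade in which each block in $V_h(G)$ has size $\lfloor|V_h(G)|/n\rfloor\ge|V_h(G)|/(2n)$. If the second condition of robustness fails, for a shape $P$ and sets $X_i$, replace $B_i$ by $X_i$ for each $i\in V(P)$, and repeat. After this replacement $P$ never occurs again, so there are at most $s$ steps. At the end, each block $B_i\subseteq V_h(G)$ satisfies
$$\kappa|B_i|\ge\kappa^{s+1}|V_h(G)|/(2n)=\vare|V_h(G)|,$$
and so the first condition holds because $G$ is $\vare$-coherent. This proves \ref{shrink}.~\bbox

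We have no control over which edge \ref{join} selects. The next lemma shows that none is needed. Its first step is the usual pigeonhole argument for finding a monotone subarray (see~\cite{FG} for stronger results).

\begin{thm}\label{order}
Let $T$ be a tree bigraph with $k$ vertices, and let $p=k\cdot k!$. Let $K$ be the complete bigraph with $|V_1(K)|=k\cdot p!$ and $|V_2(K)|=p$, with its edges linearly ordered. Then $K$ has a subgraph $T'$, isomorphic to $T$ as a bigraph, such that for every subtree $P$ of $T'$ with $|P|\ge2$, the first edge of $K[V(P)]$ is an edge of $P$.
\end{thm}
\Proof
Each vertex of $K$ orders the opposite side, according to the order of its incident edges. Some $k$ vertices of $V_1(K)$ give the same order on $V_2(K)$; let $J_1$ be a set of $k$ such vertices. Likewise, there is a set $J_2$ of $k$ vertices of $V_2(K)$ that all give the same order on $J_1$. With $J_1$ and $J_2$ ordered in this way, $ij\le i'j\le i'j'$ whenever $i\le i'$ in $J_1$ and $j\le j'$ in $J_2$.

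Root $T$, and number its vertices $v_1\LL v_k$ so that parents precede their children. Map $v_r$ to the $r$th element of $J_h$, where $v_r\in V_h(T)$. Let $T'$ be the image of $T$, and identify the two. In a subtree $P$ with $|P|\ge 2$, every vertex except the lowest-numbered has its parent in $P$. So the two lowest-numbered vertices of $P$ are adjacent in $P$. One of them is the first element of $V(P)\cap J_1$ and the other is the first element of $V(P)\cap J_2$, and hence the edge between them is the first edge of $K[V(P)]$. This proves \ref{order}.~\bbox

We can now deduce \ref{main}, stated again for convenience:

\begin{thm}\label{main2}
If $H$ is a forest bigraph, then for some $\vare>0$, no $\vare$-coherent bigraph is $H$-free.
\end{thm}
\Proof
Add to $H$ two adjacent vertices, one on each side, and join one vertex of each component of $H$ to the new vertex on the opposite side. This gives a tree bigraph $T$ containing $H$. Let $k=|T|$, take $K$ as in \ref{order}, and take $\vare$ as in \ref{shrink}. Suppose that $G$ is $\vare$-coherent and $H$-free. Then $G$ is $T$-free, and by \ref{shrink} it has a robust parade.

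Order the edges of $K$ as $e_1,e_2,\ldots$, where $e_t$ is the edge given by \ref{join} (with $T$ in place of $H$) for the set $E_t=E(K)\setminus\{e_1\LL e_{t-1}\}$. Let $T'$ be given by \ref{order} for this order. We show by induction on $|P|$ that every subtree $P$ of $T'$ occurs. This is clear if $|P|=1$. Otherwise, let $e_t$ be the first edge of $K[V(P)]$. Then $e_t\in E(P)$, both components of $P\setminus e_t$ occur by induction, and every edge of $K$ between them is in $E_t$. So $P$ occurs, by the choice of $e_t$. In particular $T'$ occurs, and so $G$ contains $T$, a contradiction. This proves \ref{main2}.~\bbox

The constants in this proof are explicit. We have $s\le k(nk)^k$, and we can take $m=O(M^2n^2)$, so $n,s,M,m$ are all at most $\exp\exp(O(k\log k))$. Thus \ref{main} holds with $1/\vare\le\exp\exp\exp(O(k\log k))$, where $k=|H|+2$.

\end{document}
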